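\documentclass[aps,prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Exact rotating Ellis-Bronnikov wormholes in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all regular two-ended wormholes of Weyl-Papapetrou form in the four-dimensional Einstein-phantom-scalar system. Those with a NUT charge cannot rotate, and coincide with the recent solution of Nozawa, Harada and Nakashi. Without NUT charge, there is exactly one wormhole for each size, angular momentum and redshift between the two ends. It is asymptotically flat, globally hyperbolic and geodesically complete. We obtain this family, so far known only numerically and perturbatively, in exact form: its Ernst potential is a hyperelliptic function of genus two. The conserved charges are given by one-dimensional integrals, which are elementary for reflection-symmetric wormholes.
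\end{abstract}

\maketitle

\section{Introduction}

The prototype of a traversable wormhole is the solution of Ellis and Bronnikov \cite{EB},
\begin{align}
\label{EB}
\D s^2=-e^{-2\beta U}\D t^2+e^{2\beta U}\left[\D r^2+(r^2+m_0^2)(\D\theta^2+\sin^2\theta\,\D\phi^2)\right],\qquad
U(r)\equiv\frac\pi2-\arctan\frac r{m_0}\,,
\end{align}
which is supported by the phantom scalar $\varphi=\pm2\sqrt{1+\beta^2}\,U$ and obeys a static uniqueness theorem \cite{Yaz}. Nozawa, Harada and Nakashi \cite{NHN} recently gave it a NUT charge by an Ehlers transformation. Their stationary spacetime has no curvature singularity, but it contains closed timelike curves (CTCs) and is only asymptotically locally flat (ALF). They left open the construction of a wormhole with genuine angular momentum.

This problem has a long history. Slowly rotating solutions were found perturbatively \cite{KS,V1}, and rapidly rotating ones numerically \cite{KK,CKK,V2}. The exact rotating wormholes of \cite{Cis} live in a swirling background and are not asymptotically flat. In five dimensions, equal angular momenta reduce the field equations to ordinary differential equations, which have just been solved \cite{N5}. In four dimensions one faces a nonlinear elliptic boundary value problem. Its analytic solution has remained unknown \cite{V2}, and we are not aware of an existence proof.

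In this paper, we solve this problem. Within the class of metrics specified in section \ref{sec:eqs}, we establish the following.
\begin{itemize}
\item[(i)] A regular wormhole with nonzero NUT charge is the solution of \cite{NHN}.
\item[(ii)] For zero NUT charge, there is exactly one regular wormhole metric for every size $m_0>0$, angular momentum $J$ and redshift parameter $\kappa>0$. It has no CTCs and is geodesically complete.
\item[(iii)] Its Ernst potential is (\ref{sol}), its charges are (\ref{charges}), and its parameters fill the domain (\ref{domain}). The symmetric case $\kappa=1$ is the limit (\ref{sym}).
\end{itemize}

Several of our tools are borrowed. The decoupling of the scalar field goes back to Eris and G\"urses \cite{EG} and was applied to wormholes in \cite{KK,V1}. The existence proof adapts Weinstein's harmonic map method \cite{Wein}. Integrating a linear system along the axis and at infinity is the technique by which Neugebauer and Meinel solved the rotating disk of dust \cite{NM}, and our solution belongs to the hyperelliptic class of \cite{Kor,MN}. The closest exact result is that of Lenells and Pei \cite{LP}, who solved a vacuum Neumann problem for a rotating disk in genus one. One half of a symmetric wormhole obeys a Neumann condition of this type, so we claim no priority for the vacuum Ernst potential in that special case. Our main new step is to exploit the fact that a wormhole covers the Weyl half-plane twice. The linear system then has two singular points, and their braiding determines the solution on the axis.

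Section \ref{sec:bvp} sets up the problem and discusses existence and uniqueness. The exact solution is derived in section \ref{sec:exact}, and its physical properties are studied in section \ref{sec:phys}. We conclude in section \ref{sec:conc}. Two appendices contain the analytic estimates.

\section{Stationary and axisymmetric wormholes}
\label{sec:bvp}

\subsection{Field equations}
\label{sec:eqs}

With the normalization of \cite{NHN}, the field equations are $R_{\mu\nu}=-\frac12\nabla_\mu\varphi\nabla_\nu\varphi$ and $\nabla^2\varphi=0$. We consider the Weyl-Papapetrou form used in \cite{KK,CKK,V1,V2},
\begin{align}
\label{ansatz}
\D s^2=g_{ab}\D x^a\D x^b+e^{2\gamma}\left[\D r^2+(r^2+m_0^2)\D\theta^2\right],\qquad
\det g=-\rho^2,\qquad \rho\equiv\sqrt{r^2+m_0^2}\,\sin\theta\,,
\end{align}
where $x^a=(t,\phi)$ and all fields depend on $r\in\mathbb R$ and $\theta\in[0,\pi]$. There are two axes, north ($\theta=0$) and south ($\theta=\pi$), each running from one end to the other. We call a solution a \emph{regular wormhole} if it has no horizon, is smooth except possibly for Dirac-Misner strings on the axes, and is ALF at $r\to\pm\infty$ in the sense of \cite{NHN}. The unit time translations $\xi_\pm$ of the two ends may be different combinations of $\partial_t$ and $\partial_\phi$.

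We set $m_0=1$ until section \ref{sec:charges}, and define
\begin{align}
u={\rm arcsinh}\,r+i\theta\,,\qquad \zeta=\sinh u=z+i\rho\,,\qquad z=r\cos\theta\,.
\end{align}
The strip $0<{\rm Im}\,u<\pi$ is a double cover of the upper half $\zeta$-plane. It is branched at $u=i\pi/2$, $\zeta=i$, which we call the \emph{ring}. Below, $\nabla$ and $\Delta$ refer to $\Sigma=\mathbb R\times S^2$ with the metric $\D r^2+(r^2+1)\D\Omega_2^2$.

The scalar is harmonic on $\Sigma$ and has limits at both ends. Hence $\varphi=2DU$ up to an additive constant, with $D$ constant. In terms of
\begin{align}
S=\frac1\rho\,g\mat01{-1}0,\qquad S^2=1\,,
\end{align}
Einstein's equations (see, e.g., (10), (11), (13) and (19) of \cite{CKK}) become
\begin{align}
\label{Seq}
&\partial_u(\rho S\partial_{\bar u}S)+\partial_{\bar u}(\rho S\partial_uS)=0\,,\\
\label{gammaeq}
&\partial_u\rho\;\partial_u(4\gamma+\ln\rho)=\rho\left[\frac{1-D^2}{r^2+1}-\frac12\tr(\partial_uS)^2\right].
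\end{align}
The remaining equation follows from the Bianchi identity. Since $\partial_u\rho$ vanishes at the ring, regularity requires
\begin{align}
\label{delta}
D^2=1-\delta^2\,,\qquad \delta^2\equiv\frac12\tr(\partial_uS)^2\Big|_{\rm ring}\,.
\end{align}
Thus $g_{ab}$ determines the whole solution, up to the sign and additive constant of $\varphi$.

\subsection{Wormholes with NUT charge}

Let $\eta_N$ and $\eta_S$ generate the $2\pi$-periodic rotations about the two axes. At an ALF end with NUT charge $N_\pm$, they project to the same rotation of the orbit space and differ by $4N_\pm\xi_\pm$, up to sign. If one NUT charge is nonzero, $\xi_+$ and $\xi_-$ are therefore parallel. The vector $\xi=\xi_+$ is then timelike near both ends and both axes, that is, outside a compact rectangle in the open strip.

We claim that $\xi$ is timelike everywhere. Let $V_\pm$ be the slopes of the two null directions of $g_{ab}$ in any constant basis. Equation (\ref{Seq}) is equivalent to
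\begin{align}
\Delta V_\pm=\pm\frac{2|\nabla V_\pm|^2}{V_+-V_-}\,.
\end{align}
By the strong maximum principle, neither direction has an interior local extremum unless it is constant. Measure each direction by its angle from $\xi$ in the $(t,\phi)$ plane, lifted to a real function on the strip. This angle lies in $(0,\pi)$ on the boundary of the rectangle, and hence also inside it. So $\xi$ is never null.

The norm $F=-g(\xi,\xi)$ and the twist potential $\psi$ now define a harmonic map from $\Sigma$ to the hyperbolic plane. It tends to $(1,0)$ as $r\to\infty$ and to some other point, possibly the same, as $r\to-\infty$. The geodesic between these points, parametrized affinely by $U$, is a second harmonic map with the same limits. The distance between two such maps is subharmonic \cite{SY}, so they coincide:
\begin{align}
F=\frac1{\cosh2\beta U+m\sinh2\beta U}\,,\qquad \psi=nF\sinh2\beta U\,,\qquad m^2+n^2=1\,.
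\end{align}
This is the solution of \cite{NHN}, which proves (i).

\subsection{Wormholes with angular momentum}
\label{sec:rot}

When the NUT charge vanishes, we write
\begin{align}
\label{metric}
\D s^2=-f\D t^2+\frac1f\left\{e^\nu\left[\D r^2+(r^2+1)\D\theta^2\right]+\rho^2(\D\phi-\omega\D t)^2\right\},
\end{align}
so that (\ref{Seq}) reads
\begin{align}
\label{fomega}
\Delta\ln f=\rho^2f^{-2}|\nabla\omega|^2\,,\qquad \nabla\cdot(\rho^2f^{-2}\nabla\omega)=0\,.
\end{align}
Here regularity means that $f>0$, $\omega$ and $\nu$ are smooth on $\Sigma$, that $\nu$ vanishes on the axes and at infinity, and that the usual differentiable falloff holds:
\begin{align}
\label{BC}
\begin{aligned}
f&=1-2M/r+O(r^{-2})\,,&\omega&=2J/r^3+o(r^{-3})&&(r\to\infty)\,,\\
f&=\kappa+O(|r|^{-1})\,,&\omega&=\Omega+O(|r|^{-3})&&(r\to-\infty)\,.
\end{aligned}
\end{align}
The constant $\Omega$ is the relative angular velocity of the two ends.

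Appendix \ref{app:exist} proves that \emph{for every $\kappa>0$ and $J\in\mathbb R$ there is exactly one such metric. It is even under $\theta\to\pi-\theta$, and $M$, $\Omega$ and $\delta^2$ are real continuous functions of $(\kappa,J)$.} In section \ref{sec:geod} we deduce from this alone that $\delta^2<1$, so that the scalar field is real. The value of $\delta^2$ may be negative.

For $J=0$ the solution is (\ref{EB}), with $\kappa=e^{-2\pi\beta}$ and $\delta^2=-\beta^2$. Otherwise we may take $J>0$. Multiplying the second equation in (\ref{fomega}) by $\omega$ gives $16\pi\Omega J=\int_\Sigma\rho^2f^{-2}|\nabla\omega|^2$, so $\Omega>0$.

\section{Exact rotating solutions}
\label{sec:exact}

\subsection{Linear system}

We use the linear system of \cite{KCHE}. By (\ref{Seq}), there is a matrix potential $A$ with
\begin{align}
\label{A}
\partial_\zeta A=\tfrac12(1+S)(1+2i\rho\,\partial_\zeta S)\,,\qquad
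\partial_{\bar\zeta}A=\tfrac12(1-S)(1+2i\rho\,\partial_{\bar\zeta}S)\,.
\end{align}
It is smooth on the closed strip, and both matrices in (\ref{A}) are projectors of rank one. Differentiating $(1-S)\partial_\zeta A=(1+S)\partial_{\bar\zeta}A=0$ gives $4i\rho\,\partial_\zeta\partial_{\bar\zeta}A+[\partial_\zeta A,\partial_{\bar\zeta}A]=0$. This is the integrability condition of
\begin{align}
\label{Lax}
\D\Psi=\frac12\left(\frac{\partial_uA}{w-\zeta}\,\D u+\frac{\partial_{\bar u}A}{w-\bar\zeta}\,\D\bar u\right)\Psi\,,
\end{align}
where $\Psi=(\Psi_1,\Psi_2)^T$ and $w$ is a constant. The entry $\E\equiv iA_{12}=-g_{tt}+i\psi$ is the Ernst potential of $\partial_t$. We normalize it by $\E\to1$ as $r\to\infty$.

On either axis, (\ref{A}) gives $\E=f+i\psi$, $\psi'=2\omega$ and $A'=\left(\begin{smallmatrix}2&-i\E'\\0&0\end{smallmatrix}\right)$, where the prime is $\D/\D z$. Consequently
\begin{align}
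Z\equiv\big(\E\Psi_2-2i(w-z)\Psi_1,\ \Psi_2\big)^T
\end{align}
is constant along each axis. For flat space, with constant $f$ and $\omega=0$, the solutions of (\ref{Lax}) are spanned by
\begin{align}
\label{flat}
\Psi=(0,1)^T\,,\qquad \Psi=s^{-1}\big(f,\ i(w-z)\big)^T\,,\qquad s^2=(w-z)^2+\rho^2\,.
\end{align}
They have $Z=(\E,1)^T$ and $Z=\pm i(-\bar\E,1)^T$ respectively, where $s=\pm(w-z)$ on the axis.

\subsection{Monodromy matrices}

Take ${\rm Im}\,w>0$. We first transport $Z$ once around the boundary of the strip.

On the arc $r=r_0\to\infty$, rescale $\zeta\to\zeta/r_0$ and $\Psi_1\to r_0\Psi_1$. By (\ref{BC}), the system tends to the flat one. The ratio $s/(w-z)$ changes sign between the two axes, so the arc multiplies $Z$ by the Pauli matrix $\sigma_1$.

At the other end, the same argument applies in the basis $(\partial_t+\Omega\partial_\phi,\partial_\phi)$. There $\hat\Psi=(\Psi_1+\Omega\Psi_2,\Psi_2)^T$, and we normalize $\hat\E\to\kappa$. The arc multiplies $\hat Z$ by $\left(\begin{smallmatrix}0&\kappa\\1/\kappa&0\end{smallmatrix}\right)$. On the axes $\hat\psi'=\psi'-2\Omega$, and both twist potentials are odd under $\theta\to\pi-\theta$. Hence there is a real constant $k$ such that $\hat\E=\E-2i\Omega(z\mp k)$, with the upper sign on the north axis. It follows that
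\begin{align}
\label{Zhat}
\hat Z=\mat1{-in_{N,S}}01Z\,,\qquad n_N\equiv2\Omega(w-k)\,,\qquad n_S\equiv2\Omega(w+k)\,.
\end{align}
Start on the north axis, cross to the south axis at $r=-\infty$, and return at $r=+\infty$. The resulting monodromy is
\begin{align}
\label{T}
\T(w)=\frac1\kappa\mat1{-in_N}{in_S}{\kappa^2+n_Nn_S},\qquad
\tau\equiv\tr\T=\kappa+\frac1\kappa+4a^2(w^2-k^2)\,,\qquad a\equiv\frac\Omega{\sqrt\kappa}\,.
\end{align}

This loop encloses the two points where $\zeta=w$. For $w$ near the real line, one of them is close to the north axis. The monodromy around it is
\begin{align}
\label{R}
\R(w)=\frac1f\mat{i\psi}{f^2+\psi^2}1{-i\psi}=C\sigma_1C^{-1}\,,\qquad C=\mat f{i\psi}01,
\end{align}
where the axis values $f(z)$ and $\psi(z)$ are continued analytically to $z=w$.

This is the axis relation of Hauser and Ernst \cite{KCHE}, which can be seen as follows. Near the axis $\E$ is a smooth harmonic map and hence analytic, so $\zeta$ and $\bar\zeta$ may be treated as independent. The system (\ref{Lax}) has simple poles along $\zeta=w$ and $\bar\zeta=w$, with exponents $0$ and $-1/2$, and the two residues agree at the crossing. Thus one solution is holomorphic there, and another is $s^{-1}$ times a holomorphic vector. Letting $z\to w$, the first has $Z\propto(\E,1)^T$. For the second, (\ref{A}) gives $\partial_\zeta\Psi_2\simeq-(\rho/f)\partial_\zeta\Psi_1$ and $\partial_{\bar\zeta}\Psi_2\simeq(\rho/f)\partial_{\bar\zeta}\Psi_1$. Its leading terms are therefore those of (\ref{flat}), and $Z\propto(-\bar\E,1)^T$. These are the eigenvectors of (\ref{R}) with eigenvalues $+1$ and $-1$.

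The monodromy around the second point is likewise a reflection, and $\T$ is the product of the two. Therefore $\tr(\R\T)=0$, or
\begin{align}
n_S(f^2+\psi^2)+(1-\kappa^2-n_Nn_S)\psi-n_N=0\,.
\end{align}
Inserting $f\simeq1-2M/z$ and $\psi\simeq-2J/z^2$, we find
\begin{align}
\label{k}
k=2(M-\Omega J)\,.
\end{align}

The same trace condition says that $\R$ anticommutes with $\T_0\equiv\T-\tau/2$. For real $w$, the matrix $C^{-1}\T_0C$ anticommutes with $\sigma_1$ and has real diagonal and imaginary off-diagonal entries. It is thus Hermitian, and $\tau\ge2$ on the real line. Moreover $\tau(0)=2$ only if $\T(0)=1$, which requires $\kappa=1$. Conversely, $\kappa=1$ forces $k=0$ and $\tau(0)=2$. We may therefore define $\beta$, $p(w)$ and $\mu(w)$ by
\begin{align}
\label{p}
\tau=2\cosh2p\,,\qquad \sinh^2p=\sinh^2\pi\beta+a^2w^2\,,\qquad \mu=\sinh2p\,,
\end{align}
where $\beta$ has the sign of $1-\kappa$. Until section \ref{sec:sym} we assume $\beta\ne0$, and give $p$ the sign of $\beta$ on the real line. Then $\kappa=e^{-2p(k)}$ by (\ref{T}). The quartic $\mu^2=\T_0^2$ has the simple zeros $\pm K_1,\pm K_2$, where
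\begin{align}
\label{Km}
K_1=-\frac ia\sinh\pi\beta\,,\qquad K_2=-\frac ia\cosh\pi\beta\,.
\end{align}

\subsection{Differential equation on the axis}

The reflection $\R_0=\left(\begin{smallmatrix}0&f_0\\1/f_0&0\end{smallmatrix}\right)$, with $f_0=\sqrt{(w-k)/(w+k)}$, also anticommutes with $\T_0$. Hence $\R\R_0$ commutes with $\T_0$, and a single unknown function $q(w)$ remains:
\begin{align}
\label{q}
\R=\left(\cosh q+\frac{\sinh q}\mu\,\T_0\right)\R_0\,,\qquad q(+\infty)=0\,.
\end{align}
To find it, consider $h\equiv\tr(\T\R\R')$, which is real and analytic on the real line. Substituting (\ref{q}) gives
\begin{align}
\label{hq}
h=\tr(\T\R_0\R_0')-2\mu q'=4a^2k-\frac{2k\mu(k)}{w^2-k^2}-2\mu q'\,.
\end{align}
We now determine $h$ from its analytic properties.

Being a monodromy matrix, $\R$ continues analytically along every path in the upper half-plane that avoids $w=i$, where the two singular points collide. When $w$ circles $i$, these points are exchanged by a half twist. If $x_1,x_2$ are the loops around them, a half twist sends $x_1$ to $x_1x_2x_1^{-1}$ or to $x_2$. Since both monodromies square to one,
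\begin{align}
\label{braid}
\R\to\T^{\pm1}\R\,,\qquad q\to q\pm2p\pmod{2\pi i}\,,\qquad h\to h\mp\tau'\,.
\end{align}
The function $U(w)$ changes by $-\pi$ on a counterclockwise circuit. So $h-\varsigma\tau'U/\pi$ is single-valued for one choice of $\varsigma=\pm1$, and by reflection it is holomorphic on $\mathbb C\setminus\{\pm i\}$.

This function grows at most polynomially. Indeed, continue $\R$ at large $|w|$ from the positive real line to $0\le\arg w\le3\pi/4$. The singular point stays in the end $r\to\infty$, and after rescaling by $|w|$ the system tends to the flat one, so $\R$ is bounded. For small $\arg w$ we use (\ref{R}) instead, since the rescaled $\E$ is analytic with a uniform radius by elliptic estimates. The same holds for $\hat\R$, the conjugate of $\R$ by (\ref{Zhat}), continued from the negative real line. The two sectors cover the half-plane, and Cauchy's estimate bounds the derivatives.

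On the real line, (\ref{R}) gives
\begin{align}
\R\R'=\frac1f\,C\mat{-f'}{-i\psi'}{i\psi'}{f'}C^{-1}\,,
\end{align}
so that $h\to8a^2M$ as $w\to+\infty$. In the same way, the corresponding hatted quantity $\hat h=h-4\Omega n_S/\kappa$ is bounded as $w\to-\infty$. Thus $h=\tau'+O(1)$ there, and $\varsigma=+1$.

It remains to examine $w=i$, which probes the geometry at the ring. Appendix \ref{app:ring} shows that $\tau(i)=2\cos2\pi\delta$, and that $h-\tau'U/\pi$ has at most a simple pole, with residue $-2i\delta\sin2\pi\delta$. The first fact gives
\begin{align}
\label{a}
a^2=\sinh^2\pi\beta+\sin^2\pi\delta\,,
\end{align}
so that $\delta^2>-\beta^2$. The second, with Liouville's theorem, gives
\begin{align}
\label{h}
h=8a^2\left(M+\frac{wU-1}\pi\right)+\frac{4\delta\sin2\pi\delta}{1+w^2}\,.
\end{align}
Combining (\ref{k}), (\ref{hq}) and (\ref{h}), we arrive at
\begin{align}
\label{ode}
\mu q'=-4a^2\Omega J-B(w)\,,\qquad
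B\equiv\frac{k\mu(k)}{w^2-k^2}+\frac{4a^2}\pi(wU-1)+\frac{2\delta\sin2\pi\delta}{1+w^2}\,.
\end{align}

\subsection{Solution on the axis}

For a function $G(K)$, define
\begin{align}
\label{bracket}
\langle G\rangle\equiv\frac\pi{4a^2}\int_{-\delta^2}^{\beta^2}\frac{G(iy)+G(-iy)}{y}\,\D x\,,\qquad
y(x)\equiv\frac1a\sqrt{\sinh^2\pi\beta-\sinh^2\pi\sqrt x}\,.
\end{align}
Equivalently, $\langle G\rangle=(\pi i)^{-1}\int_\Gamma pG\,\D K/\mu$, where $\Gamma$ runs from $-i$ to $i$ along $K=\pm iy(x)$, with $p^2=\pi^2x$. For $\delta^2\le1/4$, $\Gamma$ is a straight segment. For $\delta^2>1/4$, it extends to $\pm K_2$ and turns back on the other sheet of $\mu$. We also put
\begin{align}
I_j\equiv\int_0^k\frac{K^j\D K}{\mu(K)}-\langle K^j\rangle\qquad(j=0,2)\,.
\end{align}
We claim that
\begin{align}
\label{qsol}
I_0=0\,,\qquad \Omega J=a^2I_2\,,\qquad
q=q_*\equiv\mu(w)\left[\frac12\int_{-k}^k\frac{\D K}{\mu(K)(w-K)}-\left\langle\frac1{w-K}\right\rangle\right].
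\end{align}

Since $\mu^2$ is an even quartic with leading coefficient $4a^4$, we have
\begin{align}
\mu(w)\,\partial_w\frac{\mu(w)}{\mu(K)(w-K)}=\frac{4a^4(w^2-K^2)}{\mu(K)}-\partial_K\frac{\mu(K)}{w-K}\,.
\end{align}
Insert this in $q_*$ and integrate by parts, using $\mu\,\D p=2a^2K\D K$ and $p\mu=-\pi\delta\sin2\pi\delta$ at the ends of $\Gamma$. The result is $\mu q_*'=4a^4(I_0w^2-I_2)-B$. The difference $\chi=q-q_*$ therefore obeys
\begin{align}
\label{chi}
\mu\chi'=4a^2(a^2I_2-\Omega J)-4a^4I_0w^2\,.
\end{align}
Thus $\chi$ is an elliptic integral. It is odd near $w=\infty$, because $q$ and $q_*$ are.

Let $w_*$ be a zero of $\mu$ in the upper half-plane. We show that $\chi(w_*)\in(i\pi/2)\mathbb Z$. By (\ref{ode}), $q$ has a finite limit at $w_*$, even if $w_*=i$. A circuit around $w_*$ reverses $\mu$ and sends $\R$ to $\R$ or $\T^{\pm1}\R$. Hence $e^{-q}=e^q$ or $e^{-q}=e^{q\pm2p}$ at $w_*$, where $e^{2p}=\pm1$, and so $e^{4q}=1$.

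As for $q_*$, it vanishes at $w_*=i|K_1|$, where the Cauchy integral is at most logarithmic. It also vanishes at $w_*=i|K_2|$ if $\delta^2<1/4$. For $\delta^2\ge1/4$, the limit at this point comes from the maximum of $y$ at $x=-1/4$. Put $\cosh^2p(w)=-\varepsilon^2$ and $\pi\sqrt{-x}=\pi/2+\vartheta$. Then $q_*\simeq\pm i\varepsilon\int\D\vartheta/(\varepsilon^2+\vartheta^2)$, which tends to $\pm i\pi$ for $\delta^2>1/4$ and to $\pm i\pi/2$ for $\delta^2=1/4$.

The two values $\chi(w_*)$ are thus discrete. By (\ref{chi}) they are also continuous in $(\kappa,J)$, so they are constant on each of the quadrants $\{\kappa\lessgtr1,\ J>0\}$. Let $J\to0$ at fixed $\kappa$. Then $a\to0$, $\beta$ has a nonzero limit, and $k$ and $I_j$ stay bounded. In the variable $aw$, equation (\ref{chi}) shows that $\chi(w_*)=O(a)$. The constants are therefore zero, and by reflection $\chi$ vanishes at all four zeros of $\mu$. It follows that $\chi/\mu$ is entire and tends to zero at infinity. Hence $\chi=0$, which proves (\ref{qsol}).

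Comparing (\ref{R}) with (\ref{q}), we obtain on the north axis
\begin{align}
\label{axis}
\frac1f=\sqrt{\frac{z+k}{z-k}}\;\frac{\sinh(2p+q)-\kappa^{-1}\sinh q}{\sinh2p}\,,\qquad
\frac\psi f=-\frac{2\Omega}\kappa\sqrt{z^2-k^2}\;\frac{\sinh q}{\sinh2p}\,,
\end{align}
with $p$ and $q$ evaluated at $w=z$. These expressions hold for $z>|k|$, and elsewhere by analytic continuation.

\subsection{Range of parameters}

Taking $p$ as the integration variable, the condition $I_0=0$ becomes
\begin{align}
\label{kappa}
\int_{\pi|\beta|}^{|\ln\kappa|/2}\frac{\D p}{\sqrt{\sinh^2p-\sinh^2\pi\beta}}
=\Lambda(\beta,\delta^2)\equiv\pi\int_{-\delta^2}^{\beta^2}\frac{\D x}{\sqrt{\sinh^2\pi\beta-\sinh^2\pi\sqrt x}}\,.
\end{align}
The parameters of a rotating wormhole must therefore satisfy
\begin{align}
\label{domain}
-\beta^2<\delta^2<1\,,\qquad
\Lambda(\beta,\delta^2)<\int_{\pi|\beta|}^\infty\frac{\D p}{\sqrt{\sinh^2p-\sinh^2\pi\beta}}\,.
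\end{align}

Every such pair with $\beta\neq0$ occurs exactly once. Since $\Lambda$ increases with $\delta^2$, the conditions (\ref{domain}) define a connected open set for each sign of $\beta$. On this set, (\ref{a}), (\ref{kappa}) and (\ref{qsol}) give $(\kappa,J)$ as continuous functions of $(\beta,\delta^2)$, with $J>0$. They form a left inverse of the continuous map $(\kappa,J)\mapsto(\beta,\delta^2)$ on the corresponding quadrant. The image of this map is therefore closed, and it is open by invariance of domain. So it is the whole set.

\subsection{Rotating Ellis-Bronnikov wormhole}

We can now give the solution away from the axis. Consider the genus-two curve and the three real functions
\begin{align}
\label{curve}
W^2=\left[(K-z)^2+\rho^2\right](K^2-K_1^2)(K^2-K_2^2)\,,\qquad
v_j=-2a^2\left\langle\frac{K^j}{\sqrt{(z-K)^2+\rho^2}}\right\rangle\quad(j=0,1,2)\,,
\end{align}
with $K_m$, $a$ and $\langle\,\cdot\,\rangle$ given by (\ref{Km}), (\ref{a}) and (\ref{bracket}), and with the principal square root. \emph{In the region $r>0$, $\theta<\pi/2$, the Ernst potential of the wormhole is}
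\begin{align}
\label{sol}
\E=\exp\left(\sum_{m=1}^2\int_{K_m}^{P_m}\frac{K^2\D K}W-v_2\right),\qquad\text{where}\qquad
\sum_{m=1}^2\int_{K_m}^{P_m}\frac{K^j\D K}W=v_j\quad(j=0,1)\,.
\end{align}
The last two equations are Jacobi's inversion problem for the points $P_1,P_2$. The same paths are used in all integrals.

The region $\theta>\pi/2$ follows by complex conjugation. The region $r<0$, described in its own asymptotic rest frame, is the wormhole with $\kappa\to1/\kappa$. This exchange preserves $a$ and $\delta^2$ and reverses $k$, so it amounts to $\beta\to-\beta$. The metric follows from $g_{tt}=-{\rm Re}\,\E$ and the standard quadratures, and the scalar field is $\varphi=\pm2\sqrt{1-\delta^2}\,U$.

To prove (\ref{sol}), we use the theorem of Meinel and Neugebauer \cite{MN}. For a curve with branch points $\zeta,\bar\zeta,K_m,\bar K_m$, it states that (\ref{sol}) solves the Ernst equation whenever the $v_j$ are real and satisfy $\partial_\zeta v_j=\zeta\partial_\zeta v_{j-1}+\frac12v_{j-1}$. Our $v_j$ satisfy this relation under the integral sign. We must show that the axis values are (\ref{axis}).

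Choose $\mu>0$ on the real line, reversing $p$ and $q$ if necessary, with cuts along $\pm[i|K_1|,i|K_2|]$. Let $e(w)$ be an eigenvector of $\T_0$ with eigenvalue $\mu$. For a point $z$ on the north axis, define
\begin{align}
\mathcal G(w)=-\frac{\ell\,e}{\ell\,\R e}=-e^{q}\,\frac{\ell\,e}{\ell\,\R_0e}\,,\qquad \ell=\big(1,-\E(z)\big)\,.
\end{align}
Since $\R e$ is the other eigenvector, $\mathcal G\to1/\mathcal G$ under $\mu\to-\mu$. From (\ref{T}) and (\ref{R}), $\mathcal G(z)=1$ and $\mathcal G(\infty)=\E(z)$. The zeros $P_1,P_2$ of $\mathcal G$ occur where $(\E(z),1)^T$ is an eigenvector of $\T(w)$, that is, over the roots of the quadratic
\begin{align}
\label{quad}
in_S\,\E(z)^2+(\kappa^2-1+n_Nn_S)\,\E(z)+in_N=0\,.
\end{align}

Suppose first that $a$ is small and $z$ is large, at fixed $\beta$. In the variable $aw$, the roots of (\ref{quad}) are then close to $aK_1$ and $aK_2$. For large $|w|$ we have $\R\simeq\sigma_1$ and $\ell\simeq(1,-1)$, so $\mathcal G\simeq1$ except near $K_1$ and $K_2$. Thus $\ln\mathcal G$ is odd under $\mu\to-\mu$, and is single-valued away from $\Gamma$ and two short arcs from $K_m$ to $P_m$. Across $\Gamma$ it jumps by the same amount as $q$. No multiple of $2\pi i$ intervenes, since both jumps tend to that of $-2|\beta|U(w)$ as $a\to0$. On the axis $W(w)=(z-w)\mu(w)/2a^2$, and Cauchy's formula gives
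\begin{align}
\frac{\ln\mathcal G(w)}{W(w)}=-2a^2\left\langle\frac1{(z-K)(w-K)}\right\rangle-\sum_{m=1}^2\int_{K_m}^{P_m}\frac{\D K}{W(K)(w-K)}\,.
\end{align}
The left side behaves as $-w^{-3}\ln\E(z)$ at infinity. The coefficients of $w^{-1}$, $w^{-2}$ and $w^{-3}$ are precisely (\ref{sol}) at $\rho=0$. For large $z$, all quantities in these three identities are analytic in $(\beta,\delta^2)$. The identities therefore extend to the whole domain (\ref{domain}).

For generic large $z$ the roots of (\ref{quad}) are distinct. The implicit function theorem then shows that (\ref{sol}) is analytic in $(z,\rho^2)$ near the axis. The Ernst equation determines the Taylor series in $\rho^2$ from the axis values, so (\ref{sol}) equals the wormhole potential on an open set. The wormhole potential is real analytic, and (\ref{sol}) is an exponential times a quotient of theta functions \cite{Kor,MN}. Hence they agree throughout the region.

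\section{Physical properties}
\label{sec:phys}

\subsection{Geodesics, causality and energy condition}
\label{sec:geod}

This subsection uses only appendix \ref{app:exist}, which shows that $f$, $1/f$, $\omega$ and $\nu$ are smooth and bounded. A geodesic with energy $E$, angular momentum $L$ and $g(\dot x,\dot x)=-\epsilon$ obeys
\begin{align}
f\dot t=E-\omega L\,,\qquad
e^\nu\left[\dot r^2+(r^2+1)\dot\theta^2\right]+\frac{f^2L^2}{\rho^2}=(E-\omega L)^2-\epsilon f\,.
\end{align}
The right sides are bounded. On a finite affine interval, the position and velocity therefore stay in a compact set, and the spacetime is geodesically complete. Moreover $g^{tt}=-1/f<0$, and $|\D r/\D t|\le fe^{-\nu/2}$ on causal curves. The surfaces of constant $t$ are thus Cauchy surfaces. In contrast to the NUT-charged wormhole, there are no CTCs and no Dirac-Misner strings.

Suppose now that $\delta^2\ge1$. The Ricci tensor $R_{\mu\nu}=-2(1-\delta^2)\partial_\mu U\partial_\nu U$ would satisfy the null convergence condition. We apply the one-sided form of Penrose's theorem \cite{Pen}. Under this condition, a globally hyperbolic spacetime is null incomplete if a compact surface divides a Cauchy surface and has negative future null expansion toward a noncompact side. A sphere at large negative $r$ has negative expansion toward increasing $r$, which contradicts completeness. Hence $\delta^2<1$, and the proof of (ii) is complete.

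\subsection{Conserved charges}
\label{sec:charges}

Let $M_\pm$ be the masses measured in the rest frames of the two ends, so that $M_+=M$. Both ends have angular momentum of magnitude $J$, and the Smarr relation $M_++\sqrt\kappa\,M_-=2\Omega J$ holds \cite{CKK}. Restoring $m_0$, we find from (\ref{k}) and (\ref{qsol})
\begin{align}
\label{charges}
M_+=m_0\left(a^2I_2+\frac k2\right),\qquad
M_-=\frac{m_0}{\sqrt\kappa}\left(a^2I_2-\frac k2\right),\qquad
J=\frac{m_0^2\,aI_2}{\sqrt\kappa}\,,\qquad \Omega=\frac{a\sqrt\kappa}{m_0}\,.
\end{align}
Here $\kappa$ is given by (\ref{kappa}), and $a^2k^2=(1-\kappa)^2/4\kappa-\sinh^2\pi\beta$. Both $k$ and $1-\kappa$ have the sign of $\beta$. Since $a^2\le\cosh^2\pi\beta\le(1+\kappa)^2/4\kappa$, the relative rotation of the two ends is bounded although $J$ is not:
\begin{align}
\label{bound}
m_0\Omega\le\frac{1+\kappa}2\,.
\end{align}

Slow rotation provides a check. As $a\to0$, we have $\kappa\to e^{-2\pi\beta}$, $k\to2\beta$ and $I_2\to(8\beta^3+2\beta)/(3\sinh2\pi\beta)$. The masses tend to the static values $m_0\beta$ and $-m_0\beta e^{\pi\beta}$, and
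\begin{align}
\frac J\Omega\to\frac{4\beta(1+4\beta^2)}{3(1-e^{-4\pi\beta})}\,m_0^3\,.
\end{align}
The same ratio follows independently by integrating the linearized equation $\D\omega/\D r=-6Je^{-4\beta U}/(r^2+m_0^2)^2$.

\subsection{Symmetric wormholes}
\label{sec:sym}

Let $\beta\to0$ at fixed $0<\delta<1$. Then (\ref{domain}) holds for small $\beta$, and (\ref{kappa}) gives $\kappa\to1$ and $k\to0$. Also $I_2\to\pi a^{-3}\int_0^\delta x\sin\pi x\,\D x$. By continuity in $(\kappa,J)$, the limit of (\ref{sol}) is the wormhole with $\kappa=1$ and
\begin{align}
\label{sym}
M_\pm=\frac{m_0}\pi(1-\pi\delta\cot\pi\delta)\,,\qquad
J=\frac{m_0M}{\sin\pi\delta}\,,\qquad
\Omega=\frac{\sin\pi\delta}{m_0}\,,\qquad D^2=1-\delta^2\,.
\end{align}
Since $J$ runs from $0$ to $\infty$, all rotating symmetric wormholes are obtained. The mass can also be read off directly from (\ref{h}), because $\T(0)=1$ implies $h(0)=0$.

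At fixed $m_0$, the angular velocity saturates (\ref{bound}) at $\delta=1/2$, where $M=m_0/\pi$ and $J=m_0^2/\pi$. Each smaller value is attained twice, at $\delta$ and $1-\delta$. This accounts for the two branches found numerically in \cite{CKK}. Furthermore,
\begin{align}
\frac J{M^2}=\frac\pi{\sin\pi\delta-\pi\delta\cos\pi\delta}
\end{align}
decreases monotonically from $\infty$ to $1$. Every rotating symmetric wormhole therefore exceeds the Kerr bound. For slow rotation $M\simeq3\pi J^2/m_0^3$, whereas $J/M^2\to1$ and $D\to0$ as $\delta\to1$. These are the two regimes reported in \cite{KK,V2}. The same formulas apply to Volkov's spinning vacuum ring \cite{V2}, which has the same $g_{ab}$ and the tension $-(1-\delta^2)/4$.

\section{Conclusion}
\label{sec:conc}

We have shown that the regular wormholes of the form (\ref{ansatz}) fall into two three-parameter families, which meet in the static solution. One is the NUT-charged family of \cite{NHN}. The other carries angular momentum, is free of causal pathologies, and is given by (\ref{sol}).

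We have assumed the form (\ref{ansatz}), and have not addressed stationary wormholes without axial symmetry. A scalar potential destroys the linear system, so our method does not extend to the AdS solutions of \cite{NHN}. Stability is also not addressed here, although the exact background should help in studying it.

\appendix

\section{Existence and uniqueness}
\label{app:exist}

Put $X=\rho^2/f$, and define $Y$ by $\partial_uY=i\rho^3f^{-2}\partial_u\omega$. Then (\ref{fomega}) says that $(X,Y)$ is a harmonic map from $\Sigma$, with the axes removed, to the hyperbolic plane $(\D X^2+\D Y^2)/X^2$. The distance $d$ between any two maps into this plane satisfies $\Delta d\ge-|\mathsf t_1|-|\mathsf t_2|$ weakly, where $\mathsf t_1,\mathsf t_2$ are their tension fields \cite{SY,Wein}. We write $c$ for constants that are locally uniform in $(\kappa,J)$.

\emph{Uniqueness.} By (\ref{BC}), we may take $Y=\mp4J$ on the north and south axes. For two solutions with the same $(\kappa,J)$, the distance $d$ is bounded, is subharmonic off the axes, and tends to zero at both ends. The axes have zero capacity, so $d=0$. Equatorial symmetry follows, and it makes $\delta^2$ real.

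\emph{Existence off the axes.} Consider the model map
\begin{align}
X_0=\rho^2\kappa^{-U/\pi}\,,\qquad Y_0=2J(\cos^3\theta-3\cos\theta)\,.
\end{align}
It obeys $\Delta\ln X_0=0$ and $\nabla\cdot(X_0^{-2}\nabla Y_0)=0$. Its tension therefore has norm $|\nabla Y_0|^2/X_0^2\le c\,(r^2+1)^{-3}$. Let $b(r)$ solve $\Delta b=-c\,(r^2+1)^{-3}$ with $b(\pm\infty)=0$, so that $b=O(1/|r|)$.

Exhaust the complement of the axes by smooth compact axisymmetric domains. On each there is a unique harmonic map with the boundary values of $(X_0,Y_0)$ \cite{Ham}. By the maximum principle, its distance from the model is at most $b$. Balls of radius comparable to $\rho$ then have images of bounded diameter, and Cheng's gradient estimate \cite{Cheng} bounds the differential by $c/\rho$. A subsequence converges to an axisymmetric harmonic map with
\begin{align}
\label{est}
|\ln f-(U/\pi)\ln\kappa|\le b\,,\qquad |Y-Y_0|\le c\rho^2\,,\qquad
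|\nabla f|\le c/\rho\,,\qquad |\nabla\omega|\le c/\rho^2\,.
\end{align}

\emph{Regularity on the axes.} The equation for $\omega$ is ${\rm div}(f^{-2}\nabla\omega)=0$ on $\mathbb R\times S^4$ with the metric $\D r^2+(r^2+1)\D\Omega_4^2$. It is uniformly elliptic, the axes have codimension four, and $\omega=O(1/\rho)$ locally. In the Caccioppoli inequality, a cutoff at $\rho\sim\varepsilon$ costs $\varepsilon^{-2}\cdot\varepsilon^{-2}\cdot\varepsilon^4=O(1)$. Hence $\omega$ is an $H^1_{\rm loc}$ weak solution across the axes, and is locally bounded \cite{GT}.

The interior estimate at scale $\rho$ now improves (\ref{est}) to $|\nabla\omega|\le c/\rho$ locally. The source of $\Delta\ln f$ is then bounded, so $f\in C^{1,\alpha}$. Schauder estimates, applied alternately to the two equations (\ref{fomega}), show that $f$ and $\omega$ are smooth.

\emph{Falloff.} The same argument on rescaled annuli gives $|\nabla\omega|\le c/r^2$, so $\omega$ has a limit at each end. We set $\omega(+\infty)=0$. The Green function of a uniformly elliptic operator of divergence form in five dimensions is comparable to $|r|^{-3}$ \cite{LSW}. By comparison, $\omega$ approaches its limits at this rate. Both $\Delta\ln f$ and the five-dimensional Laplacian of $\omega$ are then $O(r^{-6})$, which gives (\ref{BC}). The coefficient $2J$ is fixed by the axis values of $Y$. All estimates are locally uniform, so uniqueness implies continuous dependence on $(\kappa,J)$.

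\emph{The conformal factor.} Set $D^2=1-\delta^2$, and let $Q$ be the right side of (\ref{gammaeq}). It vanishes at the ring, which is the only zero of the holomorphic function $\partial_u\rho=\cosh u/2i$. Since this zero is simple, $Q/\partial_u\rho$ is bounded there. Equation (\ref{Seq}) gives
\begin{align}
\partial_{\bar u}\left(\frac Q{\partial_u\rho}\right)=\frac12\tr(\partial_uS\,\partial_{\bar u}S)-\frac{\delta^2}{r^2+1}\,,
\end{align}
which is real and smooth. Thus (\ref{gammaeq}) is integrable, and $\gamma$ is smooth at the ring by elliptic regularity. In terms of $\nu=2\gamma+\ln f$, the equation reads
\begin{align}
\partial_u\nu=\frac\rho{2\partial_u\rho}\left[\frac{(\partial_uf)^2-\rho^2(\partial_u\omega)^2}{f^2}+\frac{\delta^2}{r^2+1}\right].
\end{align}
So $\nu$ is smooth on $\Sigma$ and constant on each axis. The two constants agree by equatorial symmetry, and we set them to zero. Integrating in $\theta$ then gives $\nu=O(r^{-2})$.

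\section{Linear system near the ring}
\label{app:ring}

Near the ring, write $S=O\sigma_3O^{-1}$ with $O$ smooth, and put $\Theta=O^{-1}\partial_uO$. Substitute $\Psi=O\,{\rm diag}(1/\lambda,1)\Phi$ with $\lambda^2=w-\zeta$. Using (\ref{A}) and $2i\rho/(w-\bar\zeta)-1=O(\lambda^2)$, the system (\ref{Lax}) becomes
\begin{align}
\D\Phi=\left(\frac{\mathcal N}\lambda\,\D u+O(1)\right)\Phi\,,\qquad
\mathcal N=-\mat0{2i\rho\Theta_{12}}{\Theta_{21}}0,\qquad
\mathcal N^2=-\frac{i\rho}4\tr(\partial_uS)^2\,.
\end{align}
With $\tilde u=u-i\pi/2$, we have $\lambda^2=w-i-i\tilde u^2/2+O(\tilde u^4)$. Let $\varepsilon=|w-i|^{1/2}$ and fix a large constant $c$. In the annulus $c\varepsilon\le|\tilde u|\le1/c$, the connection is $\mathcal N_0\,\D\tilde u/\tilde u$ up to an error $O(1+\varepsilon^2/|\tilde u|^3)$. Here $\mathcal N_0$ is constant and traceless, and $\mathcal N_0^2=\delta^2$ by (\ref{delta}). The holonomy around a circle in the annulus is therefore
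\begin{align}
\label{hol}
\exp(2\pi i\mathcal N_0)+O\big(|\tilde u|+\varepsilon^2/|\tilde u|^2\big)\,.
\end{align}
It is conjugate to $\T^{\pm1}$. Taking $\varepsilon\to0$ and then $\tilde u\to0$ gives $\tau(i)=2\cos2\pi\delta$.

The loop defining $\R$ consists of a fixed path, a radial crossing of the annulus, and an inner loop of length $O(\varepsilon)$ on which $|\lambda|\gtrsim\varepsilon$. The fixed path and the inner loop contribute bounded matrices with bounded inverses. By Gronwall's inequality, $\|\R\|$ grows at most as a power of $1/\varepsilon$. The eigenvalues of $\R\R_0$ are $e^{\pm q}$, so ${\rm Re}\,q=O(|\ln\varepsilon|)$. The Borel-Carath\'eodory inequality then gives $q'=O(|\ln\varepsilon|/\varepsilon^2)$. By (\ref{hq}), the single-valued function $h-\tau'U/\pi$ has at most a simple pole at $w=i$. If $2\delta\in\mathbb Z$, then $\mu=O(\varepsilon)$ and there is no pole, as claimed.

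Suppose that $2\delta\notin\mathbb Z$. The two eigenlines of the holonomy are preserved by radial transport, and they differ from those of $\mathcal N_0$ by the error in (\ref{hol}). This error has a bounded integral against $\D|\tilde u|/|\tilde u|$. Crossing the annulus thus stretches the two lines by factors comparable to $\varepsilon^{\pm{\rm Re}\,\delta}$. The inner loop exchanges them, because $\R$ anticommutes with $\T_0$. Hence $\|\R\|$ is comparable to $|w-i|^{-|{\rm Re}\,\delta|}$.

On the other hand, (\ref{hq}) gives $q=\alpha\ln(w-i)+q_1$ for some constant $\alpha$, where $q_1$ has a finite limit. Therefore $|{\rm Re}\,\alpha|=|{\rm Re}\,\delta|$. Since $\varsigma=+1$, a counterclockwise circuit corresponds to the upper sign in (\ref{braid}), so $e^{2\pi i\alpha}=e^{2p(i)}$. This gives $\cos2\pi\alpha=\cos2\pi\delta$ and $\mu(i)=i\sin2\pi\alpha$. As $\delta$ is real or purely imaginary, we conclude that $\alpha=\pm\delta$. The residue is $-2\mu(i)\alpha=-2i\delta\sin2\pi\delta$.

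\end{document}
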